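\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hpq}{\HH^{p,q-1}}
\newcommand{\dH}{\partial\HH^{p,q-1}}
\newcommand{\dG}{\partial_\infty\Gamma}

\title[A short proof for $\Hpq$-convex cocompactness]{A short proof of the Anosov characterization of $\Hpq$-convex cocompactness}
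\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Danciger, Gu\'eritaud and Kassel proved that a discrete subgroup of $\PO(p,q)$ is convex cocompact in the pseudo-Riemannian hyperbolic space $\Hpq$ exactly when it is projective Anosov with negative limit set.
We give a short proof which works with the bilinear form instead of the Hilbert metric.
In one direction, a single substitution turns a coarse triangle inequality for the form into a Ptolemy inequality, which yields word hyperbolicity and the boundary map.
In the other, the shortest vectors of the orbits form a compact fundamental set.
Irreducibility is not needed.
\end{abstract}

\maketitle

\section{Introduction}

In real hyperbolic space, convex cocompactness of a discrete group can be recognized either geometrically, from the action on a convex set, or dynamically, from the action at infinity.
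In higher rank, the dynamical point of view leads to the Anosov representations of Labourie \cite{lab06} and Guichard--Wienhard \cite{gw12}.
For subgroups of $\PO(p,q)$, Danciger, Gu\'eritaud and Kassel \cite{dgk18} restored the geometric point of view by using convex subsets of a pseudo-Riemannian symmetric space.
This paper gives a simpler proof of their main theorem.

\subsection{Convex cocompact subgroups of $\PO(p,q)$}

Let $p,q\geq 1$, and let $V=\RR^{p+q}$ carry the standard symmetric bilinear form $\langle\cdot,\cdot\rangle_{p,q}$ of signature $(p,q)$.
To avoid signs we write
$$b:=-\langle\cdot,\cdot\rangle_{p,q}.$$
The space $\Hpq\subset\PP(V)$ consists of the lines $[x]$ with $b(x,x)>0$, and its boundary $\dH$ of the lines with $b(x,x)=0$.
Changing the sign of the form identifies $\PO(p,q)$ with $\PO(q,p)$, and the set of lines with $b(x,x)<0$ with $\HH^{q,p-1}$.

We call a set $\C\subset\PP(V)$ \emph{properly convex} if it is convex and bounded in some affine chart.
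When $\C$ is closed in $\Hpq$, its \emph{ideal boundary} is $\partial_i\C:=\overline{\C}\smallsetminus\C=\overline{\C}\cap\dH$.

\begin{definition}[\cite{dgk18}]
Let $\Gamma$ be a discrete subgroup of $\PO(p,q)$.
It is \emph{$\Hpq$-convex cocompact} if there is a $\Gamma$-invariant, properly convex, closed subset $\C$ of $\Hpq$, with nonempty interior, such that the action on $\C$ is properly discontinuous and cocompact and $\partial_i\C$ contains no nontrivial projective segment.
\end{definition}

\subsection{Link with Anosov representations}

Let $P_1^{p,q}\subset\PO(p,q)$ be the stabilizer of an isotropic line; $P_1^{p,q}$-Anosov subgroups are reviewed in Section~\ref{subsec:Ano}.
The \emph{proximal limit set} $\Lambda_\Gamma\subset\dH$ is the closure of the set of attracting fixed points in $\PP(V)$ of elements of~$\Gamma$.

\begin{definition}[\cite{dgk18}]
A set $\Lambda\subset\dH$ is \emph{transverse} if no two distinct points of $\Lambda$ are orthogonal.
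It is \emph{negative} (resp.\ \emph{positive}) if it is the image of a cone $L\subset V\smallsetminus\{0\}$ such that $\langle u,v\rangle_{p,q}$ is negative (resp.\ positive) for all noncollinear $u,v\in L$.
\end{definition}

Here a \emph{cone} is a set stable under positive scalars.
Note that negativity means $b(u,v)>0$.
We shall prove the following.

\begin{theorem}\label{thm:main}
For an infinite discrete subgroup $\Gamma$ of $\PO(p,q)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Gamma$ is $\Hpq$-convex cocompact;
\item $\Gamma$ is word hyperbolic, its inclusion in $\PO(p,q)$ is $P_1^{p,q}$-Anosov, and $\Lambda_\Gamma$ is negative.
\end{enumerate}
When they hold, $\partial_i\C=\Lambda_\Gamma$ for every properly convex closed subset $\C$ of $\Hpq$ with nonempty interior on which $\Gamma$ acts properly discontinuously and cocompactly.

The same statements hold with $\HH^{q,p-1}$ in place of $\Hpq$ and ``positive'' in place of ``negative''.
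\end{theorem}

The last sentence follows from the rest by changing the sign of the form, and we do not return to it.
Since a connected transverse set is negative or positive (Proposition~\ref{prop:conn}), we obtain the following.

\begin{corollary}\label{cor:conn}
Let $\Gamma$ be an infinite, word hyperbolic, discrete subgroup of $\PO(p,q)$ with connected Gromov boundary.
Its inclusion is $P_1^{p,q}$-Anosov if and only if $\Gamma$ is $\Hpq$-convex cocompact or $\HH^{q,p-1}$-convex cocompact.
\end{corollary}

\begin{remark}
Suppose $\Gamma$ acts irreducibly on $V$.
Then $\Gamma$ is infinite, since a finite subgroup preserves a maximal positive definite subspace.
Moreover, a nonempty invariant convex set spans $V$, hence has nonempty interior.
Thus Theorem~\ref{thm:main} and Corollary~\ref{cor:conn} contain Theorems 1.11 and~1.7 of \cite{dgk18} in full.
The equivalence for reducible groups is due to the same authors \cite[Th.\,1.24]{dgk24}.
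\end{remark}

\subsection{Earlier proofs}

Theorem~\ref{thm:main} grew out of work of Mess \cite{mes07} and Barbot--M\'erigot \cite{bm12} on the anti-de Sitter case $q=2$.

The proof of (i)~$\Rightarrow$~(ii) in \cite{dgk18} first places $\C$ in a maximal invariant properly convex open set, provided by a theorem of Benoist \cite{ben00}.
It then studies the Hilbert metric of that set, whose geodesics need not be straight.
Successive limiting arguments, modeled on \cite{ben04}, identify $\partial_i\C$, show that geodesics stay near straight lines, and show that triangles are thin.
The proof of (ii)~$\Rightarrow$~(i) uses the expansion property of Anosov groups \cite{klp14} and an argument going back to Sullivan \cite{sul85}.
The generalizations to $\mathrm{PGL}(V)$ by Danciger--Gu\'eritaud--Kassel \cite{dgk24} and Zimmer \cite{zim21} also rest on Hilbert geometry.

\subsection{The proof given here}

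We use none of these tools.
For (i)~$\Rightarrow$~(ii), represent points of $\Hpq$ by vectors with $b(x,x)=1$.
On the convex hull of $\partial_i\C$, cocompactness readily gives a constant $A$ with
$$b(x,y)\leq A\,b(x,z)\,b(z,y).$$
The main observation is that this inequality, applied with an intermediate point on the line spanned by $b(y,z)\,x+b(x,z)\,y$, becomes
$$b(x,y)\,b(z,w)\leq A\,\big(b(x,z)\,b(y,w)+b(x,w)\,b(y,z)\big).$$
This is Gromov's four-point condition for $\log b$.
As the Gromov products are explicit, the boundary map comes with it.

For (ii)~$\Rightarrow$~(i), we choose a vector of least Euclidean norm in each orbit.
The chosen vectors cannot approach the limit set, because every limit vector can be shortened by the group.

Several ingredients have precedents.
The first inequality is the multiplicative form of the coarse triangle inequality of Glorieux--Monclair \cite[Th.\,1.1]{gm21}.
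They also study the corresponding Gromov products, but they take the hyperbolicity of $\Gamma$ from the work of Danciger--Gu\'eritaud--Kassel.
The relation between Ptolemy inequalities and hyperbolicity is familiar: see \cite{fs11,ns16}.
The shortest vector argument adapts the classical fact that a Dirichlet polyhedron does not accumulate at a conical limit point \cite{bm74}.
Finally, Lemma~\ref{lem:pos}.(1) and Appendix~\ref{app:conn} condense arguments of \cite[Lem.\,4.2 \& App.\,A]{dgk18}.

Besides the basic properties of Gromov boundaries, we quote two results: the quasi-isometry invariance of hyperbolicity (Fact~\ref{fact:qi}) and a standard reformulation of the Anosov condition (Fact~\ref{fact:Ano}).
Neither involves convex sets.

\subsection{Organization of the paper}

Section~\ref{sec:reminders} fixes notation and states these two facts.
The two inequalities are proved in Section~\ref{sec:ineq}.
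Section~\ref{sec:cc-Ano} deduces (i)~$\Rightarrow$~(ii) and the equality $\partial_i\C=\Lambda_\Gamma$, and Section~\ref{sec:Ano-cc} proves (ii)~$\Rightarrow$~(i).
Appendix~\ref{app:conn}, on connected transverse sets, is needed only for Corollary~\ref{cor:conn}.

\section{Reminders and notation}\label{sec:reminders}

Throughout, $\Gamma$ is an infinite discrete subgroup of $\PO(p,q)$.
We write $\|\cdot\|$ for the standard Euclidean norm on $V$ and for the operator norm.
Then $|b(x,y)|\leq\|x\|\,\|y\|$.
For $g\in\OO(p,q)$, the $b$-adjoint of $g$ is $g^{-1}$, and $\|g^{-1}\|=\|g\|$.

\subsection{Cones over convex sets}\label{subsec:cones}

Let $\C$ be a nonempty, $\Gamma$-invariant, properly convex, closed subset of $\Hpq$.
Lift $\overline{\C}$ to a compact convex subset of an affine hyperplane $\{\ell=1\}$ of $V$, and let $K$ be the closed convex cone over this lift.
We identify each element of $\Gamma$ with its unique lift to $\OO(p,q)$ preserving~$K$.
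We have $b(x,x)\geq0$ on $K$, and we set
$$X:=\{x\in K \mid b(x,x)=1\},\qquad L:=\{u\in K\smallsetminus\{0\}\mid b(u,u)=0\}.$$
The set $X$ is closed in $V$ and projects homeomorphically onto $\C$, while $L$ projects onto $\partial_i\C$.
Since $\ell$ is comparable to the norm on $K$, there is $M>0$ such that
\begin{equation}\label{eqn:sum}
\|x\|\leq M\,\|x+y\|\qquad\text{for all }x,y\in K.
\end{equation}
For $u,v\in L$ we have $2b(u,v)=b(u+v,u+v)\geq0$, and equality forces the segment from $[u]$ to $[v]$ to lie in $\partial_i\C$.
Thus, if $\partial_i\C$ contains no nontrivial segment, then
\begin{equation}\label{eqn:neg}
b(u,v)>0\qquad\text{for all noncollinear }u,v\in L.
\end{equation}

\subsection{Gromov hyperbolicity}

A metric space, geodesic or not, is \emph{hyperbolic} if there is $\delta\geq0$ such that any four points satisfy
$$d(x,y)+d(z,w)\leq\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+\delta.$$
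Given a basepoint $o$, we write $(x|y):=\frac12(d(x,o)+d(y,o)-d(x,y))$.

\begin{fact}\label{fact:qi}
Let $f:Y\to Z$ be a quasi-isometric embedding of a geodesic metric space into a hyperbolic metric space.
Then $Y$ is hyperbolic, and for sequences $(y_m),(y'_m)$ in $Y$ we have $(y_m|y'_m)\to\infty$ if and only if $(f(y_m)|f(y'_m))\to\infty$.
\end{fact}

For geodesic $Z$, see \cite[Ch.\,5]{gh90}.
The general case follows since $Z$ embeds isometrically into a geodesic hyperbolic space \cite[Th.\,4.1]{bs00}.

If $\Gamma$ is word hyperbolic, then its Gromov boundary $\dG$ has at least two points, and $\Gamma\cup\dG$ is compact and metrizable.
A sequence $(\gamma_m)$ in $\Gamma$ converges to a point of $\dG$ if and only if $(\gamma_m|\gamma_n)\to\infty$ as $m,n\to\infty$.
Two such sequences have the same limit if and only if $(\gamma_m|\gamma'_m)\to\infty$.

\subsection{Anosov subgroups}\label{subsec:Ano}

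A map $\xi:\dG\to\dH$ is \emph{transverse} if $\xi(\eta)$ and $\xi(\eta')$ are never orthogonal for $\eta\neq\eta'$.
The original definition of the Anosov property asks for a continuous, equivariant, transverse map together with a contraction property for a flow.
The following equivalent form may be taken as the definition.

\begin{fact}\label{fact:Ano}
Suppose $\Gamma$ is word hyperbolic.
Its inclusion in $\PO(p,q)$ is $P_1^{p,q}$-Anosov if and only if there is a continuous, equivariant, transverse map $\xi:\dG\to\dH$ such that:
\begin{itemize}
\item[$(\ast)$] if $\gamma_m\to\eta\in\dG$, then every accumulation point of $\gamma_m/\|\gamma_m\|$ in $\mathrm{End}(V)$ has image the line $\xi(\eta)$.
\end{itemize}
In this case $\xi(\dG)=\Lambda_\Gamma$.
\end{fact}

Condition $(\ast)$ does not depend on the lifts of the $\gamma_m$ to $\OO(p,q)$.
It says that the ratio of the first two singular values of $\gamma_m$ tends to infinity, and that the longest axis of the image of the unit ball tends to $\xi(\eta)$.
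See \cite[Th.\,1.3 \& 5.3]{ggkw17} and \cite{klp17}, or \cite[Th.\,1.1]{tso} for this formulation.

\begin{remark}
For irreducible $\Gamma$, Fact~\ref{fact:Ano} amounts to \cite[Prop.\,4.10]{gw12}, also used in \cite{dgk18}, by which a continuous, equivariant, transverse map suffices for the Anosov property.
Indeed, $(\ast)$ is then automatic.
Suppose $\gamma_m\to\eta$, $\gamma_m^{-1}\to\eta'$ and $\gamma_m/\|\gamma_m\|\to T$.
For $\zeta\neq\eta'$ we have $\gamma_m\zeta\to\eta$, so $T$ maps the line $\xi(\zeta)$ into $\xi(\eta)$.
These lines span $V$, by irreducibility and because $\eta'$ is not isolated.
(If $\dG$ has only two points, then irreducibility forces $p=q=1$, and Fact~\ref{fact:Ano} is clear.)
\end{remark}

We shall apply $(\ast)$ in the following form.

\begin{lemma}\label{lem:dyn}
Assume $(\ast)$.
Suppose $\gamma_m\to\eta$ and $\gamma_m^{-1}\to\eta'$, where $\eta,\eta'\in\dG$, and $x_m\to x$ in $V$ with $x\notin\xi(\eta')^\perp$.
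Then $\|\gamma_mx_m\|\to\infty$ and $[\gamma_mx_m]\to\xi(\eta)$.
\end{lemma}

\begin{proof}
We may assume $\gamma_m/\|\gamma_m\|\to T$.
The $b$-adjoint of $T$ is the limit of $\gamma_m^{-1}/\|\gamma_m^{-1}\|$, so its image is $\xi(\eta')$, and $\ker T=\xi(\eta')^\perp$.
Thus $\gamma_mx_m/\|\gamma_m\|$ tends to the nonzero vector $Tx$ of $\xi(\eta)$, while $\|\gamma_m\|\to\infty$ by discreteness.
\end{proof}

\section{Two inequalities for cocompact actions}\label{sec:ineq}

In this section, $\Gamma$ acts properly discontinuously and cocompactly on a nonempty properly convex closed subset $\C$ of $\Hpq$.
We use the notation of Section~\ref{subsec:cones} and assume nothing about $\partial_i\C$.
Note that $L\neq\emptyset$, since $\Gamma$ is infinite and so $\C$ is not compact.

\subsection{Positivity}

\begin{lemma}\label{lem:pos}
\begin{enumerate}[(1)]
\item We have $b(x,u)>0$ for all $x\in X$ and $u\in L$.
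\item There exist $v,v'\in L$ with $v+v'\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in X$ and $u\in L$.
For $m\in\NN$, the number $b(x+mu,x+mu)=1+2m\,b(x,u)$ is nonnegative, so $b(x,u)\geq0$.
Write this number as $t_m^2$ with $t_m\geq1$.
By cocompactness, there are $\gamma_m\in\Gamma$ such that the points $\gamma_m(x+mu)/t_m$ of $X$ are bounded.
By \eqref{eqn:sum}, both
$$v_m:=\gamma_mx/t_m\qquad\text{and}\qquad v'_m:=m\,\gamma_mu/t_m$$
are bounded.
If $b(x,u)=0$, then $t_m=1$, so the $\gamma_m$ range over a finite set by proper discontinuity; but then $v'_m$ is unbounded.
This proves~(1).
Consequently $t_m\to\infty$, and any accumulation point $(v,v')$ of $(v_m,v'_m)$ satisfies $b(v,v)=b(v',v')=0$ and $b(v,v')=1/2$.
This proves~(2).
\end{proof}

Let $K_0\subset K$ be the closed convex cone over the convex hull of the compact set $\partial_i\C$; its nonzero elements are the finite sums of elements of~$L$.
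The set $X_0:=X\cap K_0$ is closed, $\Gamma$-invariant, and nonempty by Lemma~\ref{lem:pos}.(2).
Choose a compact set $D\subset X_0$ with $\Gamma D=X_0$.
By Lemma~\ref{lem:pos}.(1), the form $b$ is positive on $X_0\times(K_0\smallsetminus\{0\})$.
By compactness, there is $c>0$ such that
\begin{equation}\label{eqn:norm}
b(z,x)\geq c\,\|x\|\qquad\text{for all }z\in D\text{ and }x\in K_0.
\end{equation}

\subsection{From the triangle inequality to the Ptolemy inequality}

\begin{proposition}\label{prop:ineq}
There is $A\geq2$ such that for all $x,y,z,w\in X_0$,
\begin{align}
b(x,y)&\leq A\,b(x,z)\,b(z,y),\label{eqn:tri}\\
b(x,y)\,b(z,w)&\leq A\,\big(b(x,z)\,b(y,w)+b(x,w)\,b(y,z)\big).\label{eqn:ptol}
\end{align}
\end{proposition}

\begin{proof}
By invariance, it is enough to check \eqref{eqn:tri} for $z\in D$.
In that case \eqref{eqn:norm} gives $b(x,y)\leq\|x\|\,\|y\|\leq c^{-2}\,b(x,z)\,b(z,y)$.

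For \eqref{eqn:ptol}, set $\lambda:=b(y,z)$, $\mu:=b(x,z)$ and $v:=\lambda x+\mu y\in K_0$.
Then
$$b(v,v)\geq2\lambda\mu\,b(x,y)>0\qquad\text{and}\qquad b(z,v)=2\lambda\mu.$$
Apply \eqref{eqn:tri} to $z$ and $w$, with intermediate point $v/\sqrt{b(v,v)}\in X_0$:
\begin{align*}
2\lambda\mu\,b(x,y)\,b(z,w)\leq b(v,v)\,b(z,w)&\leq A\,b(z,v)\,b(v,w)\\
&=2\lambda\mu\,A\,\big(\lambda\,b(x,w)+\mu\,b(y,w)\big).
\end{align*}
Dividing by $2\lambda\mu$ gives \eqref{eqn:ptol}.
\end{proof}

\section{Convex cocompactness implies the Anosov property}\label{sec:cc-Ano}

We keep the setting of Section~\ref{sec:ineq} and fix a basepoint $o\in D$.

\subsection{Word hyperbolicity}

For $x\neq y$ in $X_0$, set
$$d(x,y):=\log\big(A\,b(x,y)\big),$$
and set $d(x,x):=0$.
Taking $y=x$ in \eqref{eqn:tri} gives $A\,b(x,z)\geq\sqrt A>1$, so $d$ is positive off the diagonal.
By \eqref{eqn:tri} again, $d$ is a $\Gamma$-invariant metric.
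It differs from $\log b$ by at most $\log A$, so it is hyperbolic by \eqref{eqn:ptol}.

\begin{proposition}\label{prop:hyp}
The group $\Gamma$ is finitely generated, and $\gamma\mapsto\gamma o$ is a quasi-isometric embedding into $(X_0,d)$.
In particular, $\Gamma$ is word hyperbolic.
\end{proposition}

\begin{proof}
We follow the \v{S}varc--Milnor argument.
Let $S$ be the set of $s\in\Gamma$ such that $b(x,sy)\leq\cosh1$ for some $x,y\in D$.
It is finite by \eqref{eqn:norm} and proper discontinuity.
For $\gamma\notin S$, write $b(o,\gamma o)=\cosh t$ with $t>1$.
The points
$$x_r:=\frac{\sinh(t-r)\,o+\sinh(r)\,\gamma o}{\sinh t},\qquad 0\leq r\leq t,$$
lie in $X_0$ and satisfy $b(x_r,x_{r'})=\cosh(r-r')$.
Let $n:=\lceil t\rceil$, and choose $\gamma_0=1,\gamma_1,\dots,\gamma_n=\gamma$ with $x_{it/n}\in\gamma_iD$.
Then $\gamma_i^{-1}\gamma_{i+1}\in S$ for all~$i$, and $t\leq\log(2\cosh t)\leq d(o,\gamma o)$.
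Hence $S$ generates $\Gamma$, and the word length satisfies $|\gamma|\leq d(o,\gamma o)+1$ for all $\gamma\in\Gamma$.
Conversely, $d(o,\gamma o)\leq|\gamma|\max_{s\in S}d(o,so)$ by the triangle inequality.
Fact~\ref{fact:qi}, applied to the Cayley graph, gives the last assertion.
\end{proof}

\subsection{Proof of the implication (i)~$\Rightarrow$~(ii)}

Assume now that $\C$ has nonempty interior and that $\partial_i\C$ contains no nontrivial segment.
By \eqref{eqn:neg} and Lemma~\ref{lem:pos}.(1),
\begin{equation}\label{eqn:perp}
K\cap u^\perp=\RR_{\geq0}\,u\qquad\text{for all }u\in L.
\end{equation}

\begin{lemma}\label{lem:xi}
There is a continuous, equivariant, injective map $\xi:\dG\to\partial_i\C$ such that $[\gamma_mo]\to\xi(\eta)$ whenever $\gamma_m\to\eta\in\dG$.
\end{lemma}

\begin{proof}
The slice $\Delta:=\{x\in K_0\mid b(o,x)=1\}$ is compact by \eqref{eqn:norm}.
As $b$ is positive on $X_0\times(K_0\smallsetminus\{0\})$, it follows from \eqref{eqn:neg} that $b$ vanishes on $\Delta\times\Delta$ exactly at the pairs $(u,u)$ with $u\in L$.
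For $x\in X_0$, put $\bar x:=x/b(o,x)\in\Delta$.
The definition of $d$ gives
$$(x|y)=-\tfrac12\log b(\bar x,\bar y)+O(1).$$
By Fact~\ref{fact:qi} and Proposition~\ref{prop:hyp}, we therefore have $(\gamma_m|\gamma'_m)\to\infty$ if and only if every accumulation point of $([\gamma_mo],[\gamma'_mo])$ is of the form $(z,z)$ with $z\in\partial_i\C$.
Hence $[\gamma_mo]$ converges to a point of $\partial_i\C$ when $\gamma_m$ converges to a point of $\dG$, and two such sequences have the same limit in $\partial_i\C$ if and only if they have the same limit in $\dG$.
This defines an injective equivariant map~$\xi$.

If $\eta_m\to\eta$ in $\dG$, choose $\gamma_m$ within $1/m$ of $\eta_m$ with $[\gamma_mo]$ within $1/m$ of $\xi(\eta_m)$, for fixed metrics on $\Gamma\cup\dG$ and $\PP(V)$.
Then $\gamma_m\to\eta$, so $\xi(\eta_m)\to\xi(\eta)$.
Thus $\xi$ is continuous.
\end{proof}

By \eqref{eqn:neg}, the map $\xi$ is transverse and its image is negative.
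It remains to check $(\ast)$.
Suppose $\gamma_m\to\eta$ and $\gamma_m/\|\gamma_m\|\to T$.
The unit vectors $\gamma_mo/\|\gamma_mo\|$ converge to a vector $u\in L$ spanning $\xi(\eta)$.
For $x\in K$ we have $Tx\in K$ and
$$b(Tx,u)=\lim_m\frac{b(x,o)}{\|\gamma_m\|\,\|\gamma_mo\|}=0,$$
so $Tx\in\RR u$ by \eqref{eqn:perp}.
Since $K$ spans $V$ and $T\neq0$, the image of $T$ is $\xi(\eta)$.
By Fact~\ref{fact:Ano}, the inclusion of $\Gamma$ is $P_1^{p,q}$-Anosov, and $\Lambda_\Gamma=\xi(\dG)$ is negative.
\qed

\subsection{The ideal boundary is the limit set}

Assume (ii), with $\xi$ as in Fact~\ref{fact:Ano}.
Let $\C$ be any properly convex closed subset of $\Hpq$ with nonempty interior on which $\Gamma$ acts properly discontinuously and cocompactly.
We show that $\partial_i\C=\Lambda_\Gamma$.

Given $\eta\in\dG$, choose $\gamma_m\to\eta$ with $\gamma_m/\|\gamma_m\|\to T$.
Then $T(K)\subset K$, and $T(K)\neq\{0\}$ because $K$ spans~$V$.
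So the isotropic line $\xi(\eta)$ belongs to $\overline{\C}$.
This gives $\Lambda_\Gamma\subset\partial_i\C$.

Conversely, by cocompactness, any $z\in\partial_i\C$ is a limit of points $[\gamma_mx_m]$ with $x_m\to x\in X$ and the $\gamma_m$ pairwise distinct.
We may assume $\gamma_m\to\eta$ and $\gamma_m^{-1}\to\eta'$.
As $\xi(\eta')\in\partial_i\C$, Lemma~\ref{lem:pos}.(1) gives $x\notin\xi(\eta')^\perp$.
Hence $z=\xi(\eta)$ by Lemma~\ref{lem:dyn}.
\qed

\section{Negative Anosov subgroups are convex cocompact}\label{sec:Ano-cc}

We now prove (ii)~$\Rightarrow$~(i).
Let $\xi$ be as in Fact~\ref{fact:Ano}, and let $L$ be a cone lifting $\Lambda_\Gamma=\xi(\dG)$, with $b(u,v)>0$ for all noncollinear $u,v\in L$.
Since $\Lambda_\Gamma$ has at least two points, such a cone is determined by any one of its vectors, hence is unique up to sign.
We identify each element of $\Gamma$ with its unique lift to $\OO(p,q)$ preserving~$L$.
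Let $o$ be the sum of two noncollinear vectors of~$L$; then $b(o,\cdot)>0$ on~$L$.

\subsection{Construction of the convex set}

\begin{lemma}\label{lem:E}
There is a $\Gamma$-invariant cone $E$ with $L\subset E\subset V\smallsetminus\{0\}$ which spans $V$, has compact image in $\PP(V)$, and satisfies
\begin{equation}\label{eqn:E}
b(x,y)>0\quad\text{unless $x$ and $y$ are collinear vectors of $L$}
\end{equation}
for all $x,y\in E$.
\end{lemma}

\begin{proof}
If $\Gamma$ is irreducible, take $E=L$.

In general, let $B$ be a small closed ball around~$o$.
Since $\Lambda_\Gamma$ is compact, $b>0$ on $B\times L$.
We claim that, if $B$ is small enough, $b(x,\gamma y)\neq0$ for all $x,y\in B$ and $\gamma\in\Gamma$.
Otherwise $b(x_m,\gamma_my_m)=0$ for some $x_m,y_m\to o$.
As $b(o,\gamma o)>0$ for every $\gamma$, we may assume that the $\gamma_m$ are pairwise distinct.
By Lemma~\ref{lem:dyn}, the points $[\gamma_my_m]$ then accumulate at a point of $\Lambda_\Gamma$.
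This point is orthogonal to $o$, a contradiction.

By connectedness of $B$, all the numbers $b(x,\gamma y)$ are positive.
Thus $E:=L\cup\RR_{>0}\,\Gamma B$ satisfies \eqref{eqn:E}.
Its image in $\PP(V)$ is compact by Lemma~\ref{lem:dyn}.
\end{proof}

By \eqref{eqn:E} we have $b(o,\cdot)>0$ on $E$, so $E$ is the cone over a compact subset of the affine hyperplane $\{b(o,\cdot)=1\}$.
Let $K$ be the closed cone over the convex hull of this subset.
The nonzero elements of $K$ are the finite sums of elements of $E$, so $K$ is $\Gamma$-invariant and, by bilinearity, \eqref{eqn:E} holds for all nonzero $x,y\in K$.
It follows that
$$\C:=\PP(K\smallsetminus\{0\})\smallsetminus\Lambda_\Gamma$$
is a $\Gamma$-invariant, properly convex, closed subset of $\Hpq$ with nonempty interior.
Its ideal boundary is $\Lambda_\Gamma$, which contains no nontrivial segment because it is transverse.

As before, we identify $\C$ with $X=\{x\in K\mid b(x,x)=1\}$.
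No point of $X$ is orthogonal to a point of $\Lambda_\Gamma$.
By Lemma~\ref{lem:dyn}, if $x_m\to x$ in $X$ and the $\gamma_m$ are pairwise distinct, then $(\gamma_mx_m)$ is unbounded.
Hence the action on $\C$ is properly discontinuous.

\subsection{Cocompactness}

\begin{lemma}\label{lem:shrink}
For every $u\in L$ we have $\inf_{\gamma\in\Gamma}\|\gamma u\|=0$.
\end{lemma}

\begin{proof}
Write $[u]=\xi(\eta)$, and choose $v\in L$ with $[v]=\xi(\zeta)$ for some $\zeta\neq\eta$.
Let $(\gamma_m^{-1})_{m\in\ZZ}$ be a geodesic line from $\zeta$ to $\eta$ in a Cayley graph of~$\Gamma$.
The points $\gamma_m\zeta$ and $\gamma_m\eta$ are the ends of a geodesic through the identity, so they stay uniformly apart in $\dG$.
Since $\xi$ is continuous and transverse, there is $\varepsilon>0$ such that
$$b(u,v)=b(\gamma_mu,\gamma_mv)\geq\varepsilon\,\|\gamma_mu\|\,\|\gamma_mv\|\qquad\text{for all }m.$$
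As $m\to+\infty$ we have $\gamma_m^{-1}\to\eta$, and $v\notin\xi(\eta)^\perp$.
By Lemma~\ref{lem:dyn}, $\|\gamma_mv\|\to\infty$ along a subsequence, and there $\|\gamma_mu\|\to0$.
\end{proof}

Consider the cone
$$F:=\big\{x\in K\smallsetminus\{0\}\ \big|\ \|\gamma x\|\geq\|x\|\text{ for all }\gamma\in\Gamma\big\}.$$
It is closed in $V\smallsetminus\{0\}$, and disjoint from $L$ by Lemma~\ref{lem:shrink}.
So $\PP(F)$ is a compact subset of~$\C$.
By proper discontinuity, each $\Gamma$-orbit in $X$ has a vector of least norm, and this vector lies in~$F$.
Thus $\C=\Gamma\cdot\PP(F)$, and $\Gamma$ is $\Hpq$-convex cocompact.
This completes the proof of Theorem~\ref{thm:main}.
\qed

\appendix
\section{Connected transverse sets}\label{app:conn}

Corollary~\ref{cor:conn} follows from Theorem~\ref{thm:main} and from the next statement \cite[Prop.\,1.10]{dgk18}, applied to $\Lambda_\Gamma=\xi(\dG)$.

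\begin{proposition}\label{prop:conn}
Every connected transverse subset $\Lambda$ of $\dH$ is negative or positive.
\end{proposition}

\begin{proof}
We may assume that $\Lambda$ has more than one point, hence is infinite.
For distinct $[u],[v],[w]\in\Lambda$, let $s([u],[v],[w])$ be the sign of $b(u,v)\,b(v,w)\,b(w,u)$.
This is a well-defined, symmetric, locally constant function.
It is enough to show that $s$ is constant.
Indeed, in that case fix a lift $u$ of one point and lift every other point to a vector $v$ with $s\,b(u,v)>0$; then $s\,b(v,w)>0$ for any two distinct lifts.

Since one can pass from any triple to any other by changing one point at a time, we need only consider the triples in a four-point set $Q=\{z_1,\dots,z_4\}$.
Let $Q_i:=Q\smallsetminus\{z_i\}$ and $s_i:=s(Q_i)$.
Let $U_i$ be the set of $z\in\Lambda\smallsetminus Q_i$ such that
$$s(z,z_k,z_l)=s(z_i,z_k,z_l)\qquad\text{for all distinct }z_k,z_l\in Q_i.$$
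It contains $z_i$ and is open and closed in $\Lambda\smallsetminus Q_i$.
So it is open in $\Lambda$, with closure contained in $U_i\cup Q$.
If $z\in U_i\cap U_j$ and $\{i,j,k,l\}=\{1,2,3,4\}$, then $s_j=s(z,z_k,z_l)=s_i$.
Hence the open sets $U^\pm:=\bigcup_{s_i=\pm1}U_i$ are disjoint, and together they cover~$Q$.
The closure of $U^+$ lies in $U^+\cup Q$ and misses $U^-$, so $U^+$ is closed.
By connectedness $U^+$ or $U^-$ is empty, which means that all the $s_i$ are equal.
\end{proof}

\end{document}
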